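\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\partial}

\title[Rank rigidity without 3-flats]{An elementary proof of rank rigidity\\ for CAT(0) spaces without 3-flats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Stadler's rank rigidity theorem for CAT(0) spaces without $3$-flats, covering both the closing lemma and diameter rigidity. Geometric measure theory is replaced by minimizing a Busemann function along a line. The building at infinity is constructed directly, without rigidity theorems for CAT(1) spaces. The argument also applies to cocompact actions that are not proper, provided they have no fixed point at infinity.
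\end{abstract}

\maketitle

\section{Introduction}

A \emph{line} is a geodesic $c\colon\R\to X$, and $c^\pm$ are its ideal endpoints. It has \emph{rank one} if it bounds no flat half-plane. We prove the following.

\begin{thm}[Stadler {\cite[Theorems A and B]{S}}]\label{main}
Let $\Gamma$ act geometrically on a proper CAT(0) space $X$ without $3$-flats.
\begin{enumerate}
\item[(A)] If $X$ contains a rank one line, then it contains a $\Gamma$-periodic rank one line.
\item[(B)] If $X$ is geodesically complete and contains no rank one line, then $X$ is a Riemannian symmetric space, a Euclidean building, or a non-trivial metric product.
\end{enumerate}
\end{thm}

\subsection*{Previous work}
Rank rigidity is known for manifolds (Ballmann and Burns--Spatzier; see \cite{Ba}), for piecewise smooth $2$-complexes \cite{BBr}, and for cube complexes \cite{CS}. Ballmann and Buyalo \cite{BBu} proved (A) when $\Gamma$ acts minimally on $\D X$. For non-minimal actions with one-dimensional Tits boundary, Ricks \cite{R} showed that the boundary is a building or a join, except possibly when a certain integer is odd and the diameter exceeds $\pi$.

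To my knowledge, \cite{S} is the only previous proof of Theorem~\ref{main}. It uses Ricks's structure theory, the rigidity theorems of Lytchak and Charney--Lytchak for CAT(1) spaces, and Stadler's earlier work on periodic flats. Its key step, the Half-Plane Lemma, is proved with metric currents by solving a relative version of the asymptotic Plateau problem of Kleiner--Lang.

\subsection*{What is new}
Our proof uses none of these ingredients, and it gives a more general statement. A \emph{generalized polygon} is a connected bipartite graph without leaves, with edges of length $\pi/l$ for an integer $l\ge2$, of diameter $\pi$ and girth $2\pi$. Equivalently, it is a one-dimensional spherical building, not necessarily thick.

\begin{thm}\label{general}
Let $X$ be a proper CAT(0) space containing a $2$-flat but no $3$-flat. Let $G$ act on $X$ cocompactly by isometries, not necessarily properly. Then some element of $G$ has a rank one axis, or $G$ fixes a point of $\D X$, or the Tits boundary of $X$ is a generalized polygon.
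\end{thm}

The proof is organized by one number $\rho\ge0$, where $\pi-\rho$ is the least circumradius of an orbit in $\D X$. Its main tool is a line whose parallel set has maximal ideal boundary (Section~\ref{smax}). For $\rho=0$ we combine maximality with a convexity estimate (Section~\ref{szero}). For $0<\rho\le\pi/2$ we read off a graph structure from the universal cover of the Tits boundary, which is a tree (Section~\ref{sgraph}). A second use of maximality settles Ricks's odd case (Section~\ref{sodd}). That case is treated briefly in \cite[\S3.3]{S}. I could not see how the argument there covers two vertices outside the minimal set, and ours is independent of it.

Several ideas are borrowed. That accumulating branch points should create an extra half-plane is Stadler's idea. The use of circumradii, and the graph of Section~\ref{sgraph}, come from \cite{R}. Our limits of parallel sets are a form of the ``pulling'' of Guralnik--Swenson \cite{GS}, and cross sections of asymptotic lines are compared in \cite{L,OR}. We prove what we need of these ideas.

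Beyond textbook material, we quote only Kleiner's dimension theorem, Leeb's proposition on filling spheres and, in the final deduction, theorems of Leeb and Swenson. All four are also used in \cite{S}.

\section{Background}

Until the last section, $X$ and $G$ are as in Theorem~\ref{general}. Put $Z=\D X$, let $d$ be the Tits metric, and let $\angle=\min(d,\pi)$. Closure, density and convergence in $Z$ refer to the compact cone topology. Paths, coverings and metric notions in $Z$ refer to $d$. A \emph{round circle} is an isometrically embedded circle of length $2\pi$.

The following four standard facts hold in every proper CAT(0) space.

\begin{enumerate}
\item[(F1)] The Tits metric is complete, CAT(1) and lower semicontinuous. Points at finite distance are joined by a geodesic. Two points are the ends of a rank one line if and only if their distance exceeds $\pi$. See \cite[\S II.4]{Ba}.

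\item[(F2)] Busemann functions $b_\eta$ are convex and $1$-Lipschitz and, once normalized, depend continuously on $\eta$. Along a ray to $\xi$, the slope of $b_\eta$ is non-decreasing with limit $-\cos\angle(\eta,\xi)$. See \cite[Ch.~II.8 and II.9.8]{BH}.

\item[(F3)] The union of the lines parallel to a line $c$ is a closed convex set $P(c)=\R\times Y_c$. We identify $Y_c$ with the slice $\{0\}\times Y_c$ through $c(0)$. The boundary $\D P(c)$ is the suspension of $\D Y_c$ with poles $c^\pm$. It consists of all $\eta$ with $\angle(c^-,\eta)+\angle(\eta,c^+)=\pi$. See \cite[II.2.14 and Ch.~II.9]{BH}.

\item[(F4)] Let $c$ have rank one. There are $D>0$ and neighbourhoods $U^\pm$ of $c^\pm$ in $X\cup\D X$ such that each point of $U^-$ is joined to each point of $U^+$ by a geodesic, and every such geodesic passes within $D$ of $c(0)$. If isometries $g_k$ satisfy $g_k^{\pm1}c(0)\to c^\pm$, then $g_k$ has a rank one axis for large $k$. See \cite[III.3.1, III.3.2]{Ba}.
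\end{enumerate}

\subsection*{Dimension one}
For a proper cocompact CAT(0) space, the geometric dimension of the Tits boundary is one less than the maximal dimension of a flat \cite[Theorem C]{K}. So $Z$ has dimension one, and all angles between geodesics in $Z$ are $0$ or $\pi$. This has three consequences.

First, every round circle bounds a $2$-flat, because a round sphere that bounds no hemisphere bounds a flat \cite[Proposition 2.1]{L}.

Second, $\D Y_c$ is discrete in its Tits metric, since its suspension lies in $Z$. So any two of its points are joined by a rank one line \emph{of the space $Y_c$}, and (F4) applies to them within $Y_c$.

Third, small triangles in $Z$ are tripods. Indeed, at an interior point $w\ne z$ of the side $[x,y]$ of a small triangle $xyz$, one of $\angle_w(z,x)$, $\angle_w(z,y)$ equals $\pi$, so $w$ lies on another side. By the Cartan--Hadamard theorem \cite[II.4.1]{BH}, the universal cover of each component of $Z$ is therefore an $\R$-tree. Loops shorter than $2\pi$ in a CAT(1) space are contractible, so a non-contractible loop of length $2\pi$ has no shortcut. This gives:

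\begin{enumerate}
\item[(T)] Two distinct local geodesics in $Z$ with the same endpoints have total length at least $2\pi$. If equality holds, they form a round circle. In particular, the ends of a local geodesic of length $L$ are at distance at least $\min(L,2\pi-L)$.
\end{enumerate}

A \emph{branch point} is a point from which at least three germs of geodesics issue.

\subsection*{Limits of parallel sets}
Given a line $c$ and times $t_k\in\R$, choose $g_k\in G$ with $g_kc(t_k)$ bounded. Along a subsequence, the maps $(t,y)\mapsto g_k(t+t_k,y)$ converge to an isometric embedding
\[
\iota\colon P(c)\to P(c_\infty),\qquad c_\infty=\iota\circ c .
\]
We call this a \emph{limit of $c$ along $(t_k)$}. It maps $Y_c$ into $Y_{c_\infty}$. Translations of the $\R$-factor fix $\D P(c)$ pointwise, so
\begin{equation}\label{lim}
\iota\xi=\lim g_k\xi\qquad\text{for all }\xi\in\D P(c).
\end{equation}
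Suppose that $t_k\to+\infty$ and $e$ is a line with $e^+=c^+$, or that $t_k\to-\infty$ and $e^-=c^-$. Then a subsequence of the same $g_k$ also gives a limit of $e$. The line $e_\infty$ is parallel to $c_\infty$, so $P(e_\infty)=P(c_\infty)$.

\subsection*{The number $\rho$}
Define $\rho\in[0,\pi]$ by
\begin{equation}\label{rho}
\pi-\rho=\min_{x,y\in Z}\ \sup_{g\in G}\angle(x,gy).
\end{equation}
The minimum exists by lower semicontinuity. The next lemma rests on the $\pi$-convergence of Papasoglu--Swenson \cite{PS}; compare \cite{R,BMS}.

\begin{lem}\label{dense}
\textup{(a)} If $K\subset Z$ is non-empty, closed and $G$-invariant, then for each $\xi\in Z$ some point of $K$ makes angle at most $\rho$ with $\xi$.

\textup{(b)} The union of the round circles is dense in $Z$.
\end{lem}

\begin{proof}
Let $r$ be a ray to $\xi$. Choose $t_k\to\infty$ and $g_k\in G$ such that $g_kr(t_k+\cdot)$ converges to a line $c$. Given $\zeta\in Z$, let $\zeta'$ be a subsequential limit of $g_k^{-1}\zeta$. The Busemann function of $g_k^{-1}\zeta$ is convex along $r$. Comparing its increments on $[s,s+1]$ and $[t_k+t,t_k+t+1]$ and passing to the limit gives
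\[
b_{\zeta'}(r(s+1))-b_{\zeta'}(r(s))\le b_\zeta(c(t+1))-b_\zeta(c(t))\qquad(s\ge0,\ t\in\R).
\]
Let $s\to\infty$ and $t\to-\infty$. By (F2) we get $-\cos\angle(\zeta',\xi)\le\cos\angle(\zeta,c^-)$, that is,
\[
\angle(\zeta',\xi)\le\pi-\angle(\zeta,c^-).
\]
By \eqref{rho}, $\sup_{\zeta\in K}\angle(\zeta,c^-)\ge\pi-\rho$. So $\inf_K\angle(\cdot,\xi)\le\rho$, and the infimum is attained by semicontinuity. This proves (a).

For (b), let $\sigma$ be a round circle. It contains a point $\zeta$ with $\angle(\zeta,c^-)=\pi$, since a geodesic from $c^-$ to $\sigma$ can be continued along $\sigma$ as a local geodesic. Then $\xi=\zeta'\in\overline{G\sigma}$.
\end{proof}

\section{Maximal lines}\label{smax}

For lines $c,c'$ in $X$, write $c\preceq c'$ if $Y_c$ and $Y_{c'}$ are isometric to closed convex subsets $A$ and $B$ of some proper CAT(0) space with $\D A\subset\D B$. Write $c\prec c'$ if this can be done with $\D A\subsetneq\D B$. These relations do not change when a line is replaced by a parallel one.

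\begin{lem}\label{max}
Let $M\subset Z$ be closed and $G$-invariant, and suppose that $M$ meets a round circle. Let $\mathcal L$ be the set of lines $c$ with $c^+\in M$. Then there is $c\in\mathcal L$ with $|\D Y_c|\ge2$ such that no $c',c''\in\mathcal L$ satisfy $c\preceq c'\prec c''$.
\end{lem}

We call such a line \emph{maximal for $M$}.

\begin{proof}
For $j=0,1,2,\dots$ consider the subsets of $\D Y_c$ in which any two points are joined by a line of $Y_c$ at distance at most $j$ from $c(0)$. Let $\Phi_j(c)$ be the largest size of such a subset. The rays from $c(0)$ to its points are pairwise at least $2$ apart at time $j+1$. Hence $\Phi_j$ is bounded, as $X$ is proper and cocompact. It is $G$-invariant. It is also upper semicontinuous by Arzel\`a--Ascoli, because if $c_k\to c$, then limits of points of $Y_{c_k}$ lie in $Y_c$.

Put $\mathcal L_{-1}=\mathcal L$, and let $\mathcal L_j$ be the set of lines in $\mathcal L_{j-1}$ that maximize $\Phi_j$. These sets are nested, non-empty, closed and $G$-invariant. The space of lines is $G$-cocompact, so they have a common element $c$. This line maximizes $(\Phi_0,\Phi_1,\dots)$ lexicographically on $\mathcal L$. Some line of $\mathcal L$ lies in a $2$-flat, so $|\D Y_c|\ge\Phi_0(c)\ge2$.

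It now suffices to prove the following and apply it twice. \emph{If $e\preceq e'$, then after replacing $e'$ by a parallel line we have $\Phi_j(e)\le\Phi_j(e')$ for all $j$. If $e\prec e'$, one of these inequalities can be made strict.}

Let $A\cong Y_e$ and $B\cong Y_{e'}$ be as in the definition. Let $a\in A$ correspond to $e(0)$, and let $b$ be its projection to $B$. Replace $e'$ by the parallel line based at $b$. A line in $A$ has both ends in $\D B$, so its distance from $B$ is bounded, hence constant. It therefore projects to a parallel line in $B$ \cite[II.2.12]{BH}. The projection is $1$-Lipschitz, so $\Phi_j(e)\le\Phi_j(e')$.

Suppose that $u\in\D B\setminus\D A$. By (F4) in $B$ and compactness of $\D A$, there is $j$ such that $u$ is joined to every point of $\D A$ by a line of $B$ passing within $j$ of $b$. Then $\Phi_j(e')\ge\Phi_j(e)+1$.
\end{proof}

\section{Diameter $\pi$ forces $\rho>0$}\label{szero}

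\begin{prop}\label{gap}
If $\operatorname{diam}Z\le\pi$, then $Z$ is a round circle or $\rho>0$.
\end{prop}

\begin{proof}
We begin with an observation.
\begin{enumerate}
\item[($*$)] If $d(v,w)=\pi$ and $\eps>0$, then every germ of a geodesic at $v$ extends to a local geodesic from $v$ to $w$ of length at most $\pi+\eps$.
\end{enumerate}
Indeed, move a distance at most $\eps$ along the germ to a point $v'\neq v$, and follow a shortest path from $v'$ to $w$. This path has length at most $\pi$, so it avoids $v$. Cancelling the backtracking at $v'$ proves ($*$).

Let $c$ be maximal for $Z$. Put $Y=Y_c$ and fix distinct $u,u'\in\D Y$. The meridians of $\D P(c)$ through $u$ and $u'$ form a round circle $\sigma$. For $0<a<1$, let $\beta_a$ be the point of the first meridian at distance $a$ from $c^+$. Let $\beta_a'$ be the point of the second meridian at distance $a$ from $c^-$. Thus $d(\beta_a,\beta_a')=\pi$.

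\smallskip
\emph{Step 1: $\beta_a$ is not a branch point for small $a$.}
Suppose that $\beta_a$ is a branch point. By ($*$), some local geodesic from $\beta_a$ to $\beta'_a$ of length at most $\pi+a^2$ starts with a germ not in $\sigma$. Let $\eta_a$ be its point at arclength $\pi/2$. Then
\begin{equation}\label{eta}
d(\eta_a,\beta_a),\ d(\eta_a,\beta'_a)\le\tfrac\pi2+a^2,
\qquad
\tfrac\pi2+a\le d(\eta_a,c^\pm)\le\tfrac\pi2+a+a^2 .
\end{equation}
The lower bound is (T), applied to the local geodesics from $\eta_a$ through $\beta_a$ to $c^+$ and $c^-$. These have lengths $\pi/2+a$ and $3\pi/2-a$.

By this lower bound and (F2), $b_{\eta_a}$ attains a minimum on $c$, say at $c(t_a)$. Normalize $b_{\eta_a}$ so that the minimum is $0$.

Apply (F4) in $Y$ to $u,u'$. It gives a constant $D$, and for each $y\in Y$ a number $s=s(y)$, with the following property. If $y_1,y_2$ are the points at distance $s$ from $y$ on the rays to $u,u'$, then $[y_1,y_2]$ passes within $D$ of $c(0)$. Neither $D$ nor $s$ depends on $a$.

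In $P(c)=\R\times Y$, follow the rays from $(t_a,y)$ to $\beta_a$ and to $\beta'_a$ for time $s/\sin a$. The two points reached have $Y$-coordinates $y_1$ and $y_2$. So the segment between them passes within $D$ of $c$, and $b_{\eta_a}\ge-D$ somewhere on it. By \eqref{eta} and (F2), the slope of $b_{\eta_a}$ along both rays is at most $a^2$. Convexity on the segment now gives
\begin{equation}\label{key}
b_{\eta_a}(t_a,y)\ \ge\ -D-s(y)\,\frac{a^2}{\sin a}\qquad\text{for all }y\in Y.
\end{equation}

Suppose that this happens for a sequence $a_k\to0$. Take a limit $\iota$ of $c$ along $(t_{a_k})$, and arrange that $g_k\eta_{a_k}\to\eta$. By \eqref{eta} and semicontinuity, $d(\eta,c_\infty^\pm)\le\pi/2$. So $\eta\in\D Y_{c_\infty}$ by (F3). By \eqref{key}, $b_\eta$ is bounded below on $\iota Y$, so $\eta\notin\D(\iota Y)$. Hence $c\preceq c\prec c_\infty$, contradicting maximality.

\smallskip
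\emph{Step 2: conclusion.}
By Step 1, some open arc $J\subset\sigma$ of length $2\delta<\pi$ contains no branch point. Let $x$ be its midpoint. We claim that $d(x,v)\le\pi-\delta$ for every branch point $v$.

Otherwise, continue a geodesic from $v$ to $x$ along $J$ to a point $w\in J$ with $d(v,w)=\pi$. Let $\kappa>0$ be the distance from $w$ to the nearer end of $J$. By ($*$), there are three local geodesics from $v$ to $w$ with distinct initial germs and lengths less than $\pi+\kappa$. Each ends by traversing a component of $J\setminus\{w\}$, so two of them share a final segment of length $\kappa$. Deleting this segment from both contradicts (T). This proves the claim.

The set of branch points is $G$-invariant. If it is non-empty, then $\rho\ge\delta$ by \eqref{rho}. If it is empty, then $Z=\sigma$.
\end{proof}

\section{The graph at infinity}\label{sgraph}

\begin{prop}\label{polygon}
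If $0<\rho\le\pi/2$, then $Z$ is a generalized polygon with edges of length $\rho$.
\end{prop}

The proof occupies this section and the next. Call $(M,N)$ an \emph{extremal pair} if $M,N\subset Z$ are non-empty, closed and $G$-invariant, and $d\le\pi-\rho$ on $M\times N$. The orbit closures of two points realizing \eqref{rho} form such a pair. Fix any extremal pair.

By Lemma~\ref{dense}(a), each point of $Z$ is within $\rho$ of a point of $M$ and of a point of $N$. Therefore
\begin{equation}\label{radius}
d(m,z)\le\pi\qquad\text{for all }m\in M\cup N,\ z\in Z.
\end{equation}
In particular $Z$ is connected. Let $T$ be its universal cover, an $\R$-tree whose metric we also call $d$. The preimages $\tilde M,\tilde N$ are closed in $T$, and each meets every closed $\rho$-ball. By (T),
\begin{equation}\label{forbid}
d(m,n)\notin(\pi-\rho,\pi+\rho)\qquad\text{for all }m\in\tilde M,\ n\in\tilde N.
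\end{equation}

\begin{lem}\label{steps}
Let $r$ be a geodesic in $T$ with $r(0)\in\tilde M$.
\begin{enumerate}
\item[(a)] If $r$ is defined on $[0,\pi]$, then $r(\pi-\rho)\in\tilde N$.
\item[(b)] If $r$ is defined on $[0,\infty)$, then $r(2\rho)\in\tilde M$.
\end{enumerate}
The same holds with $M$ and $N$ exchanged.
\end{lem}

\begin{proof}
Let $0<\eps<\rho$. In each case it suffices to find a point of the required set within $\eps$.

(a) Choose $n\in\tilde N$ within $\rho$ of $r(\pi-\eps)$. By \eqref{forbid}, $d(r(0),n)\le\pi-\rho$. So the segment from $n$ to $r(\pi-\eps)$ passes through $r(\pi-\rho)$, and $d(n,r(\pi-\rho))\le\eps$.

(b) Choose $n\in\tilde N$ within $\rho$ of $r(\pi+\eps)$. By \eqref{forbid}, $L=d(r(0),n)$ lies in $[\pi+\rho,\pi+\rho+\eps]$. The segment $[r(0),n]$ follows $r$ for a length of at least $\frac12(L+\pi+\eps-\rho)\ge\pi\ge2\rho$. Apply (a) to this segment, starting from $n$. Its point at distance $L-\pi+\rho\in[2\rho,2\rho+\eps]$ from $r(0)$ then lies in $\tilde M$.
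\end{proof}

Let $r\colon\R\to T$ be a line with $r(0)\in\tilde M$. Then
\begin{equation}\label{cosets}
r^{-1}(\tilde M)=2\rho\Z,\qquad r^{-1}(\tilde N)=\pi-\rho+2\rho\Z .
\end{equation}
Indeed, Lemma~\ref{steps} gives both inclusions $\supset$. Any further point would violate \eqref{forbid}, since the forbidden interval has length $2\rho$. As also $r(\rho-\pi)\in\tilde N$, we conclude that
\[
\rho=\pi/l\quad\text{for an integer }l\ge2 .
\]

Let $C\subset Z$ be the union of all bi-infinite local geodesics. It is $G$-invariant and contains every round circle. Its preimage $\tilde C$ is the union of all lines in $T$. Any two points of $\tilde C$ lie on a common line, so $\tilde C$ is a subtree. It contains a point $m_0\in\tilde M$: iterate Lemma~\ref{steps}(b) along a ray that starts in $\tilde M$ and merges with a line.

By \eqref{cosets}, all distances in $\tilde M\cap\tilde C$ lie in $2\rho\Z$, and each branch point of $\tilde C$ is the centre of a tripod spanned by $m_0$ and two more points of $\tilde M\cap\tilde C$. Its distance from $m_0$ therefore lies in $\rho\Z$. So $\tilde C$ is a simplicial tree with edges of length $\rho$, whose vertices lie alternately in $\tilde M$ and outside it.

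Thus $C$ is a bipartite graph without leaves, of girth $2\pi$. Call its vertices in $M$ \emph{black} and the others \emph{white}. The group $G$ preserves both classes. Since $\tilde C$ is convex, $d$ restricts to the path metric of $C$. Next we show:
\begin{equation}\label{hair}
\text{if $z\in Z$ and $d(z,\cdot)\le\pi$ on $Z$, then $z\in C$.}
\end{equation}
Let $h$ be the distance from a lift of $z$ to the closed subtree $\tilde C$, and let $z_0\in C$ be the image of the nearest point. Lifting paths shows that $d(z,w)\ge h+d(z_0,w)$ for all $w\in C$. Choosing $w\in C$ with $d(z_0,w)=\pi$ gives $h=0$.

By \eqref{radius} and \eqref{hair}, $M\cup N\subset C$. So $M$ is the set of black vertices. By \eqref{cosets}, $N$ is the set of white vertices if $l$ is even, and $N=M$ if $l$ is odd. The pair was arbitrary, so
\begin{equation}\label{equal}
\text{if $l$ is odd, the two members of every extremal pair coincide.}
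\end{equation}

\begin{lem}\label{odd}
If $l$ is odd, any two white vertices are at distance at most $\pi-\rho$.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{polygon}, given Lemma~\ref{odd}]
Take two edges of $C$. Match their endpoints by opposite colours if $l$ is even, and by equal colours if $l$ is odd. Matched endpoints are within $\pi-\rho$ of each other, so both edges lie on a loop of length at most $2\pi$. Hence $C$ has diameter $\pi$ and is a generalized polygon. It is dense by Lemma~\ref{dense}(b), so $\operatorname{diam}Z\le\pi$ by semicontinuity. Now \eqref{hair} gives $Z=C$.
\end{proof}

\section{The odd case}\label{sodd}

\begin{proof}[Proof of Lemma~\ref{odd}]
Every round circle contains a black vertex, so there is a line $c$ that is maximal for $M$. Since $|\D Y_c|\ge2$, the set $\D P(c)$ is a union of round circles and lies in $C$. The point $\lambda=c^-$ is $l$ edges away from the black vertex $c^+$, so it is white.

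Let $W$ be the set of white vertices. It suffices to show that $d(\lambda,\mu)\le\pi-\rho$ for all $\mu\in W$. For then $(\overline{G\lambda},\overline W)$ is an extremal pair. Its members coincide by \eqref{equal}, so $\operatorname{diam}W\le\pi-\rho$.

Suppose instead that some $\mu\in W$ has $d(\lambda,\mu)>\pi-\rho$. By parity, $d(\lambda,\mu)\ge\pi+\rho$. Let $p$ be a neighbour of $\mu$ in $C$, so that $d(\lambda,p)\ge\pi$. The vertex $p$ and all neighbours of $\lambda$ are black, hence within $\pi-\rho$ of each other. So $d(\lambda,p)=\pi$, and every edge at $\lambda$ begins a geodesic to $p$.

Two of these geodesics form a round circle, which bounds a flat. Hence there is a line $c'$ from $\lambda$ to $p\in M$. By (F3), $\D P(c')$ contains every edge at $\lambda$, lies in $C$, and does not contain $\mu$. We contradict maximality in two steps.

\smallskip
\emph{Step 1: $c\preceq c'$.}
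Take limits $\iota$ of $c$ and $\iota'$ of $c'$ along $t_k\to-\infty$, with the same $g_k$. Their images in $P(c_\infty)=\R\times Y_{c_\infty}$ have the form $\R\times A$ and $\R\times B$, where $A\cong Y_c$ and $B\cong Y_{c'}$. Each meridian of $\D P(c)$ passes through a neighbour $m$ of $\lambda$. Since $m$ also lies in $\D P(c')$, formula \eqref{lim} gives $\iota m=\iota'm$. So every meridian of $\D(\R\times A)$ has an interior point in $\D(\R\times B)$. Therefore $\D A\subset\D B$.

\smallskip
\emph{Step 2: $c'\prec c''$ for a line $c''$ ending in $M$.}
Now let $\iota\colon P(c')\to P(c'')$ denote a limit of $c'$ along $t_k\to+\infty$, with new elements $g_k$. Arrange that $g_k\mu\to\mu''$. The forward endpoint $p''=\lim g_kp$ of $c''$ lies in $M$. It suffices to show that $\mu''$ lies in $\D P(c'')$ but not in $\iota(\D P(c'))$.

Let $\nu\ne\mu$ be any neighbour of $p$. Extend the path $\mu,p,\nu$ to a local geodesic in $C$ with $l+1$ edges and black endpoints. This is possible because $l+1$ is even and at least $4$. Its length is $\pi+\rho$ and its endpoints are within $\pi-\rho$ of each other, so it lies on a round circle by (T).

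In a flat bounded by this circle, choose a line $e$ with $e^+=p$. Then $\mu,\nu\in\D P(e)$. A subsequence of the $g_k$ gives a limit $P(e)\to P(c'')$, which is an isometric embedding. By \eqref{lim},
\begin{equation}\label{new}
\mu''\in\D P(c''),\qquad d(\mu'',p'')=\rho,\qquad g_k\nu\not\to\mu''.
\end{equation}

Suppose that $\mu''=\iota\nu$ for some $\nu\in\D P(c')$. Then $\nu\in C$ and $d(\nu,p)=\rho$, so $\nu$ is a neighbour of $p$. Also $\nu\ne\mu$, since $\mu\notin\D P(c')$. But $g_k\nu\to\iota\nu=\mu''$ by \eqref{lim}, which contradicts \eqref{new}.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{general}]
If $\rho>\pi/2$, some orbit in $Z$ has circumradius less than $\pi/2$. Its unique circumcentre \cite[II.2.7]{BH} is fixed by $G$. If $0<\rho\le\pi/2$, apply Proposition~\ref{polygon}.

Let $\rho=0$. If $X$ has no rank one line, then $\operatorname{diam}Z\le\pi$ by (F1). So $Z$ is a round circle by Proposition~\ref{gap}, and this is a generalized polygon.

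If $\rho=0$ and $c$ is a rank one line, we argue as in \cite{BBu}. Consider the set of $\eta\in Z$ for which some sequence $g_k\in G$ satisfies $g_kc(0)\to c^+$ and $g_k^{-1}c(0)\to\eta$. It is non-empty by cocompactness and closed by a diagonal argument. It is $G$-invariant, as one sees by replacing $g_k$ with $g_kg^{-1}$. By Lemma~\ref{dense}(a) it is all of $Z$, so it contains $c^-$. Now (F4) gives an element with a rank one axis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose first that $X$ has no $2$-flat. By cocompactness it has no flat half-plane, so every line has rank one. In (B), $X$ is then a point. In (A), $\Gamma$ is infinite. An infinite group acting geometrically on a CAT(0) space contains an element of infinite order \cite[Theorem 11]{Sw}, and an axis of this element is the required line.

So let $X$ contain a $2$-flat, and assume that no element of $\Gamma$ has a rank one axis. We claim that $Z$ is a generalized polygon. By Theorem~\ref{general}, we need only consider the case where $\Gamma$ fixes the endpoint of a ray $r$, and there the argument is standard.

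Choose $g_k\in\Gamma$ with $g_kr(k)$ bounded. Each $s$ in a finite generating set has bounded displacement along $r$. By properness, each $g_ksg_k^{-1}$ takes finitely many values, so along a subsequence all of them are constant. For indices $j,k$ in this subsequence, $g_j^{-1}g_k$ is central. So the centre of $\Gamma$ is infinite. It is finitely generated \cite[II.7.6]{BH}, so it contains an element of infinite order, with an axis $c$. The set $P(c)$ is $\Gamma$-invariant, so $Z=\D P(c)$ by cocompactness. Thus $Z$ is the suspension of a discrete set with at least two points, which is a generalized polygon with $l=2$. This proves the claim.

In particular $\operatorname{diam}Z=\pi$, so $X$ has no rank one line by (F1). This proves (A).

For (B), recall that a generalized polygon is either a spherical join or, after its vertices of valence two are erased, a thick irreducible building (\cite[\S3.7]{KL}, \cite[\S1.6]{VM}). A geodesically complete CAT(0) space whose Tits boundary is a join splits as a product \cite[II.9.24]{BH}. A proper geodesically complete CAT(0) space whose Tits boundary is a connected thick irreducible spherical building is a symmetric space or a Euclidean building \cite[Main Theorem]{L}. This proves (B).
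\end{proof}

\end{document}
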